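\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Harnack inequalities and two-sided eigenvalue estimates for graphs with non-negative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\footnotetext{Keywords: Laplace operator for graphs, Bakry--\'Emery curvature, Harnack inequality, eigenvalues, concentration of measure.}

\begin{abstract}
We show that the first eigenvalue of a finite graph with non-negative Bakry--\'Emery curvature is determined, up to absolute constants and down to the scale of one edge, by how far a third of the graph can lie from a half of it. This is the graph form of E.~Milman's theorem that concentration implies a spectral gap. The proof rests on a Harnack inequality whose constants do not depend on the degrees, the weights or the dimension. We also obtain degree-free bounds for eigenvalue ratios, and isoperimetric and logarithmic Sobolev inequalities.
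\end{abstract}

\section{Introduction}

Consider a finite connected graph $G$ on a set $V$ of at least two vertices, with symmetric edge weights $w_{xy}>0$ and vertex weights $\mu_x>0$. Put $q_{xy}=w_{xy}/\mu_x$. The Laplace operator and the gradient are given by
$$\Delta f(x)=\sum_{y\sim x}q_{xy}\big(f(y)-f(x)\big),\qquad
|\nabla f|^2(x)=\sum_{y\sim x}q_{xy}\big(f(y)-f(x)\big)^2.$$
The choice $\mu_x=\sum_y w_{xy}$ gives the normalized Laplacian, and $\mu_x=1$ gives the combinatorial one. We write $\pi$ for the probability measure proportional to $\mu$, and $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$ for the eigenvalues of $-\Delta$. We abbreviate $\lambda=\lambda_1$. The letters $c$ and $C$ stand for positive absolute constants.

Chung, Lin and Yau \cite{CLY}, extending \cite{CY}, proved that under non-negative Ricci curvature an eigenfunction $f$ for $\lambda$ satisfies the Harnack inequality
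\begin{equation}\label{cly1}
|\nabla f|^2\le 8\lambda\max f^2 .
\end{equation}
For the normalized Laplacian of an unweighted graph with maximum degree $d$ and diameter $D$, they deduced
\begin{equation}\label{cly2}
\lambda\ge\frac1{4dD^2}.
\end{equation}
The diameter, however, does not determine $\lambda$. On a product of $k$ cycles of length $n$, the eigenvalue has order $1/(kn^2)$, while \eqref{cly2} gives $1/(k^3n^2)$.

In this paper we find the length that does determine $\lambda$. For $0<v<1/2$ let
\begin{equation}\label{rv}
r(v)=\max\Big\{r\ge0:\ \pi(f\le0)\ge\tfrac12\text{ and }\pi(f\ge r)\ge v\text{ for some $f$ with }|\nabla f|\le1\Big\}.
\end{equation}
We call $W=r(1/3)$ the \emph{width} of $G$. It is a version of Gromov's observable diameter. The corresponding distance between vertices, and the length of the longest edge, are
$$\rho(x,y)=\max\{f(y)-f(x):|\nabla f|\le 1\},\qquad s=\max_{x\sim y}\rho(x,y).$$
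For an unweighted graph, $s^2\le d$ for the normalized Laplacian and $s\le1$ for the combinatorial one. Our main result is that every graph with non-negative Ricci curvature satisfies
\begin{equation}\label{main}
\frac{c}{W^2+s^2}\le\lambda\le\frac{3}{W^2}.
\end{equation}
Since $W\le sD$, this contains \eqref{cly2} up to the constant. It also gives $\lambda$ within an absolute factor whenever $\lambda\le c/(2s^2)$.

The upper bound in \eqref{main} is elementary and holds for all graphs. Bounds of this kind go back to \cite{AM,CGY}. The lower bound needs curvature. If a path of length $\ell$ is attached to a much larger cubic expander, then $W$ and $s$ stay bounded while $\lambda=O(\ell^{-2})$.

Under the same curvature hypothesis we will prove that
\begin{equation}\label{ratio}
\lambda_k\le Ck^2\lambda\qquad\text{whenever }k^2\lambda\le c/s^2 .
\end{equation}
We will also show that concentration controls the boundary of sets of every size. If $\pi(S)\le v\le1/3$, then
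\begin{equation}\label{iso}
\sum_x\pi(x)|\nabla\one_S|(x)\ge c\,\pi(S)\min\Big\{\frac1s,\frac{\log(1/v)}{r(v)}\Big\}.
\end{equation}
We make no attempt to optimize the constants.

\section{Ricci curvature and the heat semigroup}

We use the curvature of Bakry and \'Emery \cite{BE}, in the form studied for graphs in \cite{LY}. Let
$$\Gamma(f,g)(x)=\frac12\sum_{y\sim x}q_{xy}\big(f(y)-f(x)\big)\big(g(y)-g(x)\big),\qquad
\Gamma(f)=\Gamma(f,f)=\frac12|\nabla f|^2 .$$

\begin{defn}
The graph $G$ has \emph{non-negative Ricci curvature} if, for every function $f$,
\begin{equation}\label{CD}
\Gamma_2(f):=\tfrac12\Delta\Gamma(f)-\Gamma(f,\Delta f)\ge0 .
\end{equation}
\end{defn}

This is the condition $CD(\infty,0)$ of \cite{CLY}, which is weaker than each $CD(m,0)$. It holds, for instance, on all abelian Cayley graphs \cite{KKRT}. \emph{All the statements below assume \eqref{CD}.}

For weighted Riemannian manifolds, where the term $s$ is absent, \eqref{main} and \eqref{iso} are theorems of E.~Milman \cite{Mi1,Mi2}. His proofs use the regularity of isoperimetric minimizers. Parts of his results were later recovered through the chain rule for diffusions \cite{Le2} and through optimal transport \cite{GRS}. These arguments do not apply to graphs satisfying \eqref{CD}. The Riemannian form of \eqref{ratio} is due to Liu \cite{Liu}, following Funano and Shioya \cite{FS}.

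Erbar and Fathi \cite{EF} asked for results of Milman's type for Markov chains, and proved partial ones under entropic curvature. M\"unch \cite{Mu2} derived isoperimetry from concentration under non-negative Ollivier curvature. That is a different hypothesis, and concentration is measured there in the graph distance, which loses a factor $k$ in the eigenvalue of a product of $k$ cycles. Under \eqref{CD}, volume doubling and Poincar\'e inequalities were recently proved in \cite{GHH,DLZ}, with constants that depend on bounds for the degrees and weights. To our knowledge, \eqref{main}--\eqref{iso} are new.

We write $\E$ and $\Var$ for the mean and variance under $\pi$, and put $\cE(f)=\E\Gamma(f)$. Then $\E[f\Delta g]=-\E\Gamma(f,g)$ and $\cE(f)\ge\lambda\Var f$. For $\emptyset\ne S\subsetneq V$, the Dirichlet eigenvalue $\lambda_S>0$ is the minimum of $\cE(u)/\E u^2$ over non-zero $u$ vanishing outside $S$. Three simple facts will be used often:
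\begin{itemize}
\item Along an edge, $f$ changes by at most $s\max|\nabla f|$.
\item Composing $f$ with a $1$-Lipschitz function does not increase $|\nabla f|$.
\item If $r>0$, then $\Var f\ge r^2\,\pi(f\le\theta)\,\pi(f\ge\theta+r)$ for every $\theta$.
\end{itemize}
The last fact gives the upper bound in \eqref{main}.

Let $P_t=e^{t\Delta}$. The following estimates are standard; see \cite{KKRT} for the first.

\begin{lem}\label{heat}
For every $f$ and every $t>0$,
\begin{gather}
t|\nabla P_tf|^2\le P_t(f^2)-(P_tf)^2\le tP_t|\nabla f|^2,\label{var}\\
|\nabla f|^2\le8\,\|f\|_\infty\|\Delta f\|_\infty.\label{landau}
\end{gather}
\end{lem}

\begin{proof}
The function $\Phi(\tau)=P_\tau\big((P_{t-\tau}f)^2\big)$ has $\Phi'=P_\tau|\nabla P_{t-\tau}f|^2$ and $\Phi''=4P_\tau\Gamma_2(P_{t-\tau}f)\ge0$. Hence $t\Phi'(0)\le\Phi(t)-\Phi(0)\le t\Phi'(t)$, which is \eqref{var}. Applying this to $f=P_tf-\int_0^tP_\tau\Delta f\,d\tau$, we get
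$$|\nabla f|\le t^{-1/2}\|f\|_\infty+2t^{1/2}\|\Delta f\|_\infty .$$
Optimizing in $t$ gives \eqref{landau}.
\end{proof}

For an eigenfunction, \eqref{landau} is exactly \eqref{cly1}. It would give a lower bound for $W$ if the eigenfunction were comparable to its maximum on a large part of the graph. But an eigenfunction may carry almost all of its $L^2$ mass on a set of arbitrarily small measure. The next section deals with such sets.

\section{Harnack inequality and volume comparison}

For $a>0$ let
$$K_a=a(a-\Delta)^{-1}=\int_0^\infty ae^{-at}P_t\,dt .$$
This is a Markov operator, self-adjoint in $L^2(\pi)$. As quadratic forms, $(I-K_a)^2\le I-K_a\le-\Delta/a$.

\begin{defn}
A non-empty set $A\subset V$ is an \emph{$a$-trap} if $K_a\one_A\ge1/4$ at every vertex of $A$.
\end{defn}

We first show that a set with a small eigenvalue or a small boundary contains a trap. The two cases follow the usual proofs of the inequalities of Cheeger and of Buser (for the latter see \cite{Le2,KKRT}).

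\begin{lem}\label{trap}
Let $\emptyset\neq S\subsetneq V$. If $\lambda_S\le a/8$, or if $\E|\nabla\one_S|\le\frac12\sqrt a\,\pi(S)$, then $S$ contains an $a$-trap.
\end{lem}

\begin{proof}
It is enough to find a non-empty $A\subset S$ with
\begin{equation}\label{half}
\E[\one_AK_a\one_A]\ge\pi(A)/2 .
\end{equation}
Indeed, take a minimal such $A$. If $K_a\one_A(x)<1/4$ for some $x\in A$, then $A'=A\setminus\{x\}$ satisfies
$$\E[\one_{A'}K_a\one_{A'}]\ge\E[\one_AK_a\one_A]-2\pi(x)K_a\one_A(x)>\pi(A')/2 .$$
Thus $A'$ is non-empty and satisfies \eqref{half}, a contradiction.

Suppose $\lambda_S\le a/8$. Choose $u\ge0$ vanishing outside $S$, with $\E u^2=1$ and $\cE(u)\le a/8$. Let $(X,Y)$ have the symmetric law $\pi(x)K_a(x,y)$. The mean of $(u(X)-u(Y))^2$ is at most $2\cE(u)/a\le1/4$, and the mean of $(u(X)+u(Y))^2$ is at most $4$. By Cauchy--Schwarz, the mean of $|u(X)^2-u(Y)^2|$ is at most $1$. For the sets $S_\theta=\{u^2>\theta\}$ this says
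$$\int_0^\infty\Pr(X\in S_\theta,\,Y\notin S_\theta)\,d\theta\le\frac12=\frac12\int_0^\infty\pi(S_\theta)\,d\theta .$$
So some non-empty $S_\theta$ satisfies \eqref{half}.

In the second case, \eqref{var} gives $|\nabla P_\tau\one_S|\le\tau^{-1/2}$, and therefore
\begin{equation}\label{buser}
\pi(S)-\E[\one_SP_t\one_S]=\int_0^t\E\Gamma(\one_S,P_\tau\one_S)\,d\tau\le\sqrt t\;\E|\nabla\one_S| .
\end{equation}
Since $\int_0^\infty ae^{-at}\sqrt t\,dt\le a^{-1/2}$, the set $S$ itself satisfies \eqref{half}.
\end{proof}

On a manifold one would now estimate the gradient of $\log K_a\one_A$, in the manner of Cheng and Yau \cite{ChY}. This requires the chain rule. Instead we construct a substitute for the logarithm by solving an equation for the operator $\Delta g+\Gamma(g)$. The idea of using this operator, and the observation that it gives a maximum principle for $\Gamma(g)$, come from M\"unch's modified heat equation \cite{Mu1}.

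\begin{thm}\label{harnack}
Let $A$ be an $a$-trap with $as^2\le10^{-12}$. Then there is a function $g\le0$ such that
\begin{gather}
\Delta g+\Gamma(g)=2a\,(1-\one_Ae^{-g}),\label{eq}\\
|\nabla g|\le120\sqrt a,\label{grad}\\
(K_a\one_A)^4\le e^{2g}\le K_{4a}\one_A.\label{sandwich}
\end{gather}
In particular, $u=K_a\one_A$ satisfies the Harnack inequality
$$u(y)^4\le4\,u(x)\exp\big(240\sqrt a\,\rho(x,y)\big)\qquad\text{for all }x,y\in V.$$
\end{thm}

\begin{proof}
Write $z=z_{xy}=g(y)-g(x)$, so that $(\Delta g+\Gamma(g))(x)=\sum_yq_{xy}(z+z^2/2)$. For $|z|\le1/4$, Taylor's formula gives
\begin{equation}\label{taylor}
2(e^{z/2}-1)\le z+\frac{z^2}2\le\frac{e^{2z}-1}2,\qquad
\Big|e^z-1-z-\frac{z^2}2\Big|\le\frac{|z|^3}2 .
\end{equation}
For $\tau\in[0,1]$ let $\varphi$ be equal to $1$ on $A$ and to $\tau$ elsewhere, and consider the equation
\begin{equation}\label{eqt}
\Delta g+\Gamma(g)=2a\,(1-\varphi e^{-g}).
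\end{equation}
Put $\delta=1/3200$. Call a solution \emph{admissible} if $L=\max|\nabla g|$ satisfies $sL<\delta$. In that case $|z|<\delta$ on every edge. Steps 1--3 estimate an arbitrary admissible solution.

\emph{Step 1: the size of $g$.}
At a maximum of $g$ we have $z+z^2/2\le0$ for every neighbor. So $e^g\le\varphi\le1$ there, and $g\le0$ everywhere. By \eqref{taylor},
$$\Delta e^{g/2}\le ae^{g/2}(1-\varphi e^{-g})\le a\,(e^{g/2}-\one_A).$$
As $(a-\Delta)^{-1}$ preserves positivity, it follows that
\begin{equation}\label{lower}
e^{g/2}\ge K_a\one_A .
\end{equation}
In particular $e^g\ge1/16$ on $A$.

\emph{Step 2: the gradient near $A$.}
Both $e^g$ and $\varphi$ take values in $[0,1]$. So \eqref{taylor} and \eqref{eqt} give
$$|\Delta e^g|\le2a|e^g-\varphi|+\tfrac12\delta L^2\le2a+\tfrac12\delta L^2 .$$
By \eqref{landau}, $|\nabla e^g|^2\le16a+4\delta L^2$ everywhere. Let $\bar A$ consist of $A$ and its neighbors. At vertices within two steps of $A$ we have $e^g\ge e^{-2\delta}/16\ge1/20$. Hence
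\begin{equation}\label{near}
|\nabla g|^2\le400\,|\nabla e^g|^2\le6400a+\tfrac12L^2\qquad\text{on }\bar A .
\end{equation}

\emph{Step 3: the gradient away from $A$.}
Let $x\notin\bar A$, so that $\varphi=\tau$ at $x$ and at all its neighbors. Since $\Gamma(g,e^{-g})\le0$, conditions \eqref{CD} and \eqref{eqt} give, at $x$,
$$\tfrac12\Delta\Gamma(g)\ge\Gamma(g,\Delta g)=-\Gamma(g,\Gamma(g))-2a\tau\,\Gamma(g,e^{-g})\ge-\Gamma(g,\Gamma(g)).$$
In other words,
$$\sum_{y\sim x}q_{xy}(1+z_{xy})\big(\Gamma(g)(y)-\Gamma(g)(x)\big)\ge0 .$$
The coefficients are positive. So if $\Gamma(g)$ attains its maximum at $x$, it does so at every neighbor of $x$. Since $G$ is connected, the maximum is attained on $\bar A$. Now \eqref{near} gives $L^2\le12800a$. Thus every admissible solution satisfies \eqref{grad}, and
\begin{equation}\label{strict}
sL\le1.2\cdot10^{-4}<\delta .
\end{equation}

\emph{Step 4: existence.}
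Let $I$ be the set of $\tau\in[0,1]$ for which \eqref{eqt} has an admissible solution. It contains $\tau=1$, with $g=0$. Admissible solutions are uniformly bounded, by Step 1 and connectedness. A limit of admissible solutions is admissible, by \eqref{strict}. So $I$ is closed.

The linearization of \eqref{eqt} at an admissible solution sends a function $h$ to
$$x\mapsto\sum_{y\sim x}q_{xy}(1+z_{xy})\big(h(y)-h(x)\big)-2a\varphi(x)e^{-g(x)}h(x).$$
Suppose $h$ is in its kernel and has a positive maximum. The maximum spreads from each vertex to its neighbors, so $h$ is a positive constant. This is impossible, because $\varphi=1$ on $A$. The same applies to $-h$, so the linearization is invertible. By the implicit function theorem, $I$ is open in $[0,1]$. Hence $0\in I$, which proves \eqref{eq} and \eqref{grad}.

Finally, for $\tau=0$, \eqref{taylor} gives
$$\Delta e^{2g}\ge4ae^{2g}(1-\one_Ae^{-g})\ge4a\,(e^{2g}-\one_A).$$
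So $e^{2g}\le K_{4a}\one_A$, and with \eqref{lower} we obtain \eqref{sandwich}. The last assertion follows from $K_{4a}\one_A\le4K_a\one_A$ and $g(y)-g(x)\le120\sqrt a\,\rho(x,y)$.
\end{proof}

The level sets of $g$ grow at most exponentially, however small $A$ is. This replaces the Heintze--Karcher volume comparison used in \cite{Mi2}.

\begin{cor}\label{volume}
With $g$ as in Theorem \ref{harnack}, let $F(\theta)=\pi(g\ge\theta)$. For all $\theta\le-3$ and $\ell\ge0$,
$$F(\theta-\ell)\le3\cdot10^4\,e^{2\ell}F(\theta).$$
\end{cor}

\begin{proof}
Let $\psi=\min\{e^{2(g-\theta-1)},1\}$. Multiply \eqref{eq} by $\psi$ and take means. Since $e^{-g}\le16$ on $A$, we get
$$2a\,\E\psi\le32a\,\pi(A)+\E\big[\psi\Gamma(g)-\Gamma(\psi,g)\big].$$
If $g(x)<\theta$, then $g<\theta+1$ at all neighbors of $x$. As $z(e^{2z}-1)\ge z^2$ for $|z|\le1/4$, we then have
$$\Gamma(\psi,g)(x)=\tfrac12\psi(x)\sum_yq_{xy}\,z(e^{2z}-1)\ge\psi(x)\Gamma(g)(x).$$
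At the other vertices we use $\Gamma(\psi,g)\ge0$ and $\psi\Gamma(g)\le7200a$. Also $\pi(A)\le F(\theta)$, because $g\ge-\log16>-3$ on $A$. Therefore $\E\psi\le3616F(\theta)$. The claim follows from $\E\psi\ge e^{-2\ell-2}F(\theta-\ell)$.
\end{proof}

From now on $v_0=10^{-10}$.

\begin{cor}\label{tail}
Let $A$ be an $a$-trap with $as^2\le10^{-12}$. If $\pi(A)\le v\le v_0$, then
$$r(v)\ge\frac{\log(1/v)}{480\sqrt a}.$$
\end{cor}

\begin{proof}
Let $m$ be a median of $g$, and put $\ell=\frac14\log(1/v)\ge5$. By \eqref{sandwich},
$$\tfrac12e^{2m}\le\E e^{2g}\le\pi(A)\le e^{-4\ell}.$$
Hence $m+\ell\le-\ell+\frac12\log2\le-3$. Corollary \ref{volume} with $\theta=m+\ell$ gives
$$F(m+\ell)\ge\frac{\sqrt v}{6\cdot10^4}\ge v .$$
Now use $f=(g-m)/(120\sqrt a)$ in \eqref{rv}.
\end{proof}

\section{Eigenvalue estimates}

We first separate half of the graph from a set of small but fixed measure.

\begin{lem}\label{first}
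Let $c_0=10^{-14}$. If $\lambda s^2\le c_0$, there is a function $f:V\to[0,1]$ with
$$\pi(f=0)\ge\tfrac12,\qquad\pi(f=1)\ge c_0,\qquad|\nabla f|^2\le\lambda/c_0 .$$
\end{lem}

\begin{proof}
By truncation and scaling, it is enough to show $r(c_0)^2\ge c_0/\lambda$.

Suppose first that some non-empty $S$ has $\pi(S)\le v_0$ and $\lambda_S\le4\lambda$. By Lemma \ref{trap}, it contains an $a$-trap with $a=32\lambda$. Corollary \ref{tail} gives
$$r(c_0)\ge r(v_0)\ge\frac{\log(1/v_0)}{480\sqrt{32\lambda}},$$
which is enough.

Suppose now that there is no such $S$. Let $u$ be the positive part of an eigenfunction for $\lambda$, with the sign and scale chosen so that $\pi(u>0)\le1/2$ and $\E u^2=1$. On $\{u>0\}$ we have $-\Delta u\le\lambda u$, so $\cE(u)\le\lambda$. Put $M=v_0^{-1/2}$. The function $(u-M)_+$ has energy at most $\lambda$, and its support has measure at most $v_0$. By our assumption, $\E(u-M)_+^2\le1/4$. Therefore $h=\min\{u/M,1\}$ satisfies
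$$\Var h\ge\tfrac12\E h^2\ge v_0/8,\qquad\cE(h)\le v_0\lambda .$$
Take $t=1/(32\lambda)$. Then $\Var P_th\ge\Var h-2t\cE(h)\ge v_0/16$, and $|\nabla P_th|^2\le32\lambda$ by \eqref{var}. Let $m$ be a median of $P_th$. Since $|P_th-m|\le1$, we have
$$\pi\big(|P_th-m|^2\ge v_0/32\big)\ge v_0/32 .$$
Using one of the functions $\pm(P_th-m)/\sqrt{32\lambda}$ in \eqref{rv}, we get
$$r(c_0)^2\ge r(v_0/64)^2\ge\frac{v_0}{1024\lambda}\ge\frac{c_0}\lambda .\qedhere$$
\end{proof}

To enlarge the set $\{f=1\}$ we use the modified heat flow. The next lemma is essentially contained in \cite{Mu1}.

\begin{lem}\label{flow}
Suppose $0\le f_0\le1$, $|\nabla f_0|\le L$, $\Delta f_0\ge-b$ and $sL<\varepsilon$. Then the solution of
$$\partial_tf=\varepsilon\Delta f+\Gamma(f)$$
starting at $f_0$ exists for all $t\ge0$, and satisfies $0\le f_t\le1$, $|\nabla f_t|\le L$ and $\Delta f_t\ge-b$.
\end{lem}

\begin{proof}
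Put $z=f_t(y)-f_t(x)$ and
$$\mathcal L_th(x)=\varepsilon\Delta h(x)+2\Gamma(f_t,h)(x)=\sum_{y\sim x}q_{xy}(\varepsilon+z)\big(h(y)-h(x)\big).$$
By \eqref{CD},
$$\partial_t\Gamma(f)\le\mathcal L_t\Gamma(f),\qquad\partial_t\Delta f\ge\mathcal L_t\Delta f .$$
Also $\partial_tf(x)=\sum_yq_{xy}(\varepsilon+z/2)z$. As long as $s\max|\nabla f_t|<\varepsilon$, all these coefficients are positive. By the maximum principle, $\max\Gamma(f_t)$ and $\max f_t$ then do not increase, while $\min\Delta f_t$ and $\min f_t$ do not decrease. So the condition persists, and the solution stays bounded and exists for all time.
\end{proof}

We can now prove the main theorem. The case $v=1/3$ is \eqref{main}.

\begin{thm}\label{gap}
For every $v\in(0,1/2)$ there is $c(v)>0$, depending only on $v$, with the following property. If $G$ has non-negative Ricci curvature and $\lambda s^2\le c(v)$, then there is a function $f:V\to[0,1]$ with
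$$\pi(f=0)\ge\tfrac12,\qquad\pi(f=1)\ge v,\qquad|\nabla f|^2\le\lambda/c(v).$$
Consequently, every graph with non-negative Ricci curvature satisfies
$$\frac{c(v)}{r(v)^2+s^2}\le\lambda\le\frac1{v\,r(v)^2}.$$
\end{thm}

\begin{proof}
The upper bound follows from the variance inequality in Section 2. The lower bound follows from the first assertion, which shows that either $\lambda s^2>c(v)$ or $\lambda r(v)^2\ge c(v)$. To prove the first assertion we may assume $v=\frac12-\eta$ with $0<\eta\le\frac14$.

\emph{Step 1: the constants.}
Put
$$b=\frac{64\lambda}{c_0\min\{\eta,c_0\}},\qquad T=\frac{256}{c_0\lambda},\qquad
N=\Big\lceil\frac{2bT}\eta\Big\rceil,\qquad\omega=\frac1{4(2N+1)} .$$
The numbers $bT$, $N$ and $\omega$ depend only on $\eta$. For $0\le j\le N$ let $\theta_j=\frac14+2j\omega$. Fix a smooth non-decreasing function $\Psi_j$ that equals $0$ below $\theta_j$ and $1$ above $\theta_j+\omega$. All the intervals $[\theta_j,\theta_j+\omega]$ lie in $[\frac14,\frac12]$. Choose $\varepsilon\in(0,1)$, depending only on $\eta$, with
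$$\varepsilon bT\le\tfrac18,\qquad\varepsilon\max_j\|\Psi_j''\|_\infty\le1 .$$
Let $c(v)=c_0\min\{\varepsilon^2/2,\omega^2\}$, and assume $\lambda s^2\le c(v)$.

\emph{Step 2: the initial function.}
Let $h$ be the function given by Lemma \ref{first}, and put $f_0=K_bh$. Then $0\le f_0\le1$ and $\Delta f_0=b(f_0-h)\ge-b$. By \eqref{var}, $|\nabla f_0|^2\le\lambda/c_0$. Moreover $\E(f_0-h)^2\le\cE(h)/b\le\lambda/(2c_0b)$, so that
$$\pi\big(|f_0-h|\ge\tfrac18\big)\le\tfrac12\min\{\eta,c_0\}.$$
It follows that
\begin{equation}\label{start}
\pi(f_0\ge\tfrac18)\le\tfrac12+\tfrac\eta2,\qquad\pi(f_0\ge\tfrac78)\ge\tfrac{c_0}2 .
\end{equation}
Since $s^2\lambda/c_0<\varepsilon^2$, Lemma \ref{flow} applies. Let $f_t$ be the solution it provides.

\emph{Step 3: the flow lifts most of the graph by time $T$.}
We have $\partial_tf\ge-\varepsilon b$, so $\pi(f_t\ge\frac34)\ge c_0/2$ for $t\le T$. Suppose that $\pi(f_t\le\frac12)\ge\frac14$ for all $t\le T$. Then
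$$\frac d{dt}\E f_t=\cE(f_t)\ge\lambda\Var f_t\ge\frac{c_0\lambda}{128}=\frac2T$$
on $[0,T]$, which contradicts $0\le f_t\le1$. Hence
\begin{equation}\label{finish}
\pi(f_{t}>\tfrac12)>\tfrac34\qquad\text{for some }t\le T .
\end{equation}

\emph{Step 4: mass crosses each level slowly.}
Let $H_j(t)=\E\Psi_j(f_t)$. Writing $\Psi=\Psi_j$ and $f=f_t$, we have
$$H_j'=-\varepsilon\,\E\Gamma(\Psi'(f),f)+\E\big[\Psi'(f)\Gamma(f)\big].$$
The first term is at most $\varepsilon\|\Psi''\|_\infty\cE(f)\le\cE(f)$. Since $f$ changes by less than $\varepsilon$ along edges, Taylor's formula gives
$$\Psi'(f)\Gamma(f)\le\Gamma(\Psi(f),f)+\Gamma(f).$$
Also $\E\Gamma(\Psi(f),f)=-\E[\Psi(f)\Delta f]\le b$. Altogether,
\begin{equation}\label{speed}
H_j'\le b+2\cE(f)\le b+\lambda/c_0\le2b .
\end{equation}

\emph{Step 5: conclusion.}
By \eqref{start} and \eqref{finish}, each $H_j$ starts below $\frac12+\eta$ and reaches this value at a first time $t_j\le T$. As $H_{j+1}\le H_j$, these times are non-decreasing in $j$. So $t_{j+1}-t_j\le T/N$ for some $j<N$. By \eqref{speed},
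$$H_{j+1}(t_j)\ge\tfrac12+\eta-2bT/N\ge\tfrac12 .$$
Thus
$$\pi(f_{t_j}\ge\theta_j+2\omega)\ge\tfrac12,\qquad
\pi(f_{t_j}\le\theta_j+\omega)\ge1-H_j(t_j)=v .$$
The truncation of $(\theta_j+2\omega-f_{t_j})/\omega$ to $[0,1]$ has all the required properties.
\end{proof}

The width can be bounded using only a large part of the graph, so the same is true of $1/\lambda$.

\begin{cor}\label{robust}
Suppose $G$ has non-negative Ricci curvature.
\begin{enumerate}
\item[(a)] If $\pi(U)>2/3$ and any two vertices of $U$ are at graph distance at most $D_U$, then $\lambda\ge c/\big(s^2(D_U^2+1)\big)$.
\item[(b)] If $P_t(x,\cdot)$ is within $1/4$ of $\pi$ in total variation for one vertex $x$, then $\lambda\ge c/(t+s^2)$.
\item[(c)] Let $G$ be unweighted, with the combinatorial Laplacian. If a connected subgraph on at least three quarters of the vertices has first eigenvalue $\gamma$, then $\lambda\ge c\min\{\gamma,1\}$.
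\end{enumerate}
\end{cor}

\begin{proof}
Let $f$ attain $W$ in \eqref{rv}. In (a), the set $U$ meets both $\{f\le0\}$ and $\{f\ge W\}$, so $W\le sD_U$. If a probability measure $\nu$ is within $1/4$ of $\pi$, these two sets have $\nu$-measure at least $1/4$ and $1/12$. Hence $W^2\le48\Var_\nu f$. In (b) take $\nu=P_t(x,\cdot)$, for which $\Var_\nu f\le t$ by \eqref{var}. In (c) take $\nu$ uniform on the subgraph, for which $\Var_\nu f\le1/(2\gamma)$. Now apply \eqref{main}.
\end{proof}

Next we treat the higher eigenvalues. Let $c_1=c(1/3)$.

\begin{thm}\label{higher}
Suppose $G$ has non-negative Ricci curvature, $k\ge1$ and $(64k)^2\lambda s^2\le c_1$. Then $G$ has more than $k$ vertices, and
$$\lambda_k\le Ck^2\lambda .$$
\end{thm}

\begin{proof}
Let $n=64k$, and take $f$ from Theorem \ref{gap} with $v=1/3$. Along an edge, $f$ changes by at most $1/n$. For $1\le j\le n$ let $I_j=[\frac{j-1}n,\frac jn]$, and put
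$$\xi_j(x)=n\operatorname{dist}(f(x),I_j),\qquad m_j=\pi(\xi_j\le1),\qquad M_j=\pi(\xi_j\le3).$$
Since $\sum_jM_j\le8$, at most $n/4$ indices have $M_j>32/n$.

Let $J$ be the set of $j$ with $m_j<c_1/(12n)$. We claim that $|J|<n/2$. Otherwise, let $\psi(0)=0$, and let $\psi'$ be equal to $n/|J|\le2$ on $\bigcup_{j\in J}I_j$ and to $0$ elsewhere. Then $\psi(1)=1$, so $\Var\psi(f)\ge1/6$. The gradient of $\psi(f)$ vanishes at $x$ unless $\xi_j(x)\le1$ for some $j\in J$. Therefore
$$\cE(\psi(f))\le\frac{2\lambda}{c_1}\sum_{j\in J}m_j<\frac\lambda6 ,$$
which contradicts $\cE\ge\lambda\Var$.

So at least $n/4=16k$ indices satisfy both $m_j\ge c_1/(12n)$ and $M_j\le32/n$. At least $2k\ge k+1$ of them lie in one residue class modulo $8$. For these $j$ let $u_j=\min\{(2-\xi_j)_+,1\}$. Both $u_j$ and $|\nabla u_j|$ vanish outside $\{\xi_j\le3\}$, and these sets are disjoint. Hence the $u_j$ are orthogonal both in $L^2(\pi)$ and for $\cE$. Finally,
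$$\frac{\cE(u_j)}{\E u_j^2}\le\frac{n^2\lambda}{2c_1}\cdot\frac{M_j}{m_j}\le\frac{192\,n^2\lambda}{c_1^2},$$
and the min-max principle completes the proof.
\end{proof}

\begin{rem}
The edge length $s$ cannot be left out of either theorem. Take a single edge of weight $1$, with vertex weights $1$ and $M>2$. Every graph on two vertices satisfies \eqref{CD}, and here $W=0$, $s=1$ and $\lambda=1+1/M$.

For Theorem \ref{higher}, take the Cartesian product of a cycle of length $k$ with a complete graph on $d-1\ge4$ vertices, with the normalized Laplacian. This is an abelian Cayley graph of degree $d$. Here $k^2\lambda$ has order $1/d$, while $\lambda_k=1-1/d$.
\end{rem}

\section{Isoperimetric and logarithmic Sobolev inequalities}

Corollary \ref{tail} also gives estimates that improve as the set becomes smaller.

\begin{thm}\label{profile}
Suppose $G$ has non-negative Ricci curvature and $0<\pi(S)\le v\le1/3$. Put
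$$h(v)=\min\Big\{\frac1s,\ \frac{\log(1/v)}{r(v)}\Big\},$$
with $h(v)=1/s$ if $r(v)=0$. Then
$$\lambda_S\ge c\,h(v)^2\qquad\text{and}\qquad\E|\nabla\one_S|\ge c\,h(v)\,\pi(S).$$
The same bounds hold with $h(1/3)$ for all $S$ with $0<\pi(S)\le1/2$.
\end{thm}

\begin{proof}
Let $v\le v_0$. By Lemma \ref{trap}, $S$ contains an $a$-trap for $a=8\lambda_S$, and also for $\sqrt a=2\E|\nabla\one_S|/\pi(S)$. In each case, either $as^2>10^{-12}$ or Corollary \ref{tail} applies. Both alternatives give $\sqrt a\ge10^{-6}h(v)$.

Let $v_0<v\le1/3$ and $\pi(S)\le1/2$. Since $r(v)\ge W$, \eqref{main} gives $\lambda\ge c\,h(v)^2$. A function $u$ vanishing outside $S$ has $\Var u\ge\frac12\E u^2$, so $\lambda_S\ge\lambda/2$. For $t=1/\lambda$, the left side of \eqref{buser} is at least $(1-e^{-1})\Var\one_S\ge\pi(S)/4$. Hence $\E|\nabla\one_S|\ge\frac14\sqrt\lambda\,\pi(S)$.
\end{proof}

For an unweighted graph with the combinatorial Laplacian, $|\nabla\one_S|\le|\nabla\one_S|^2$. So in that case at least $c\,h(v)|S|$ edges leave $S$.

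The logarithmic Sobolev constant $\alpha$ is the largest number such that $\alpha\,\E[u^2\log u^2]\le\cE(u)$ whenever $\E u^2=1$. Let $\sigma$ be the least number such that $r(v)\le\sigma\sqrt{\log(1/v)}$ for all $v\le1/3$. On every graph, Herbst's argument gives $\sigma^2\le C/\alpha$ (see \cite{Le1}). We obtain a converse.

\begin{cor}\label{lsi}
Suppose $G$ has non-negative Ricci curvature, and let $\pi_*=\min_x\pi(x)$. Then
$$\frac1\alpha\le C\Big(\sigma^2+s^2\log\frac1{\pi_*}\Big).$$
\end{cor}

\begin{proof}
Hermon and Peres \cite{HP} proved that for every finite irreducible reversible chain, $\alpha$ is within an absolute factor of
$$\min_{0<\pi(S)\le1/2}\ \frac{\lambda_S}{\log(1/\pi(S))}.$$
Both quantities scale in the same way when $\Delta$ is multiplied by a constant, so the normalization plays no role. Theorem \ref{profile} with $v=\min\{\pi(S),1/3\}$ gives
$$\lambda_S\ge c\min\{s^{-2},\sigma^{-2}\log(1/\pi(S))\},$$
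and the claim follows.
\end{proof}

The second term is needed for the complete graph on $n$ vertices with the normalized Laplacian. There $s$ and $\sigma$ are bounded, while $1/\alpha$ has order $\log n$.

Liu and Peyerimhoff \cite{LP} proved $\lambda_k\le Cdk^2\lambda$ for the normalized Laplacian of an unweighted graph with non-negative Ricci curvature. Since $\lambda_k\le2$, their bound has content only when $k^2\lambda$ is at most of order $1/d$. Up to a constant in the threshold, Theorem \ref{higher} removes the factor $d$ throughout this range. Likewise, the lower bound \eqref{cly2} is always smaller than $1/d$, and in the range $\lambda\le c/d$ Theorem \ref{gap} replaces it by an estimate that has the correct order for every such graph.

\end{document}
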